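# Energy operators of a quantum system in all reference frames

Claude

*Autonomous unpublished manuscript*

The energy operators of a nonrelativistic quantum system relative to all reference frames are studied together. In dimension at least two, a semibounded operator determined by its form on test functions is a limit of them if and only if it is local and its mean values in real states do not exceed those of the given system. In the limit, a change of frame can therefore increase the mass and create prescribed fields. Moreover, any finite list of levels below the ground energy, with arbitrary multiplicities, is exactly the low spectrum in a suitable frame.

## I. INTRODUCTION

The energy of a nonrelativistic system depends on the observer. Mangiarotti and Sardanashvily obtained the relation (1) between the energy operators in two reference frames, and found its effect on eigenvalues for uniformly moving and uniformly rotating frames.$^{1,2}$ This relation is an identity between differential expressions. It does not say which spectra and which limiting operators appear when the frame is arbitrary. The aim of this paper is to show that the inequality (3), together with locality, decides which operators appear, and that the low spectrum can be prescribed exactly.

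Let $Q\to\mathbb R$ be a configuration bundle whose fiber $M$ is a connected $n$-dimensional manifold without boundary. A reference frame is a complete connection on this bundle. We fix a frame $\Gamma$, which identifies $Q$ with $\mathbb R\times M$. Any other frame is then given by its velocity $X$ relative to $\Gamma$. Except in Corollary 4, we work at a fixed instant. Thus $X$ is a smooth real vector field on $M$, and every compactly supported field occurs.

States are half-densities, which we identify with functions by means of a smooth positive density. If $H$ is the energy operator relative to $\Gamma$, the energy operator relative to the frame $X$ is$^{1}$

$$E_X=H-P_X,\qquad P_X=-i\left(X+\tfrac12\operatorname{div}X\right).\tag{1}$$

We write $S(v,u)$ for the Hermitian form of an operator $S$, antilinear in $v$, and put $S[u]=S(u,u)$. Test functions are elements of $C_c^\infty(M)$. A *quadratic Hamiltonian* is a symmetric second order operator with smooth coefficients and positive definite principal symbol. Whatever ordering is used in its quantization, its form is

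$$S[u]=\int\Big(a(d\bar u,du)+\operatorname{Im}(\bar u\,Yu)+W|u|^2\Big).\tag{2}$$

Here $a$ is half the inverse mass tensor, $Y$ is a real vector field and $W$ is a real function.

Throughout, $H$ is a quadratic Hamiltonian that is bounded below and whose metric $a^{-1}$ is complete. Both conditions are automatic if $M$ is closed. Semibounded differential operators are identified with their Friedrichs extensions. On a complete manifold, a semibounded operator (2) has no other self-adjoint extension.$^{3}$

For semibounded operators, we say that $S_k\to S$ *strongly* or *in norm* if $e^{-S_k}\to e^{-S}$ in that sense. This is equivalent to strong or norm resolvent convergence together with a common lower bound. A form is *local* if it vanishes on every pair of test functions with disjoint supports.

**Theorem 1.** *Let $n\ge2$. Let $T$ be a self-adjoint operator, bounded below, for which the test functions are a form core. Then $T$ is a strong limit of energy operators $E_{X_k}$ if and only if its form is local and*

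$$T[u]\le H[u]\quad\text{for all real test functions }u.\tag{3}$$

*The fields $X_k$ can be chosen with compact supports. If $M$ is closed and $T$ has discrete spectrum, they can be chosen so that the convergence holds in norm.*

No smoothness or ellipticity of $T$ is assumed. The theorem is false for $n=1$.

**Theorem 2.** *Let $n\ge2$, let $\lambda_0$ be the bottom of the spectrum of $H$, and let $\mu_1\le\dots\le\mu_N<\lambda<\lambda_0$. There is a compactly supported $X$ such that the spectrum of $E_X$ in $(-\infty,\lambda]$ consists exactly of the eigenvalues $\mu_1,\dots,\mu_N$, counted with multiplicity. If $H$ has real coefficients, $\lambda_0$ cannot be replaced by a larger number.*

Earlier studies of the operators (1) treat special motions, such as time-dependent rigid rotations$^{4}$ and Couette flow.$^{5}$ On the other hand, it is known that oscillating first order terms change an operator in the limit. This goes back to Tartar's work on oscillating Coriolis forces.$^{6,7}$ Such terms enhance diffusion$^{8}$ and increase the mass in magneto-elastodynamics,$^{9}$ and operator norm estimates are available for wide classes of lower order terms.$^{10,11}$ These works find the limit of a given sequence, and our Lemma 1 is a result of the same kind, proved by the usual corrector method.

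Theorem 1 solves the inverse problem of deciding whether a given operator is a limit. Its closest precedents are the closure theorems for diffusion operators,$^{12,13}$ in which the conductivity itself is varied. Adding squares one at a time by fast oscillations is Nash's idea.$^{14}$

The precedents of Theorem 2 are the prescription of eigenvalues by Colin de Verdière,$^{15}$ whose stability argument we use, and the magnetic ground states of high multiplicity found by Colin de Verdière and Torki and by Erdős.$^{16,17}$ In those works the metric or the external fields are chosen. Here the system is fixed, and only the observer changes. To our knowledge, both theorems are new.

The Schrödinger equation is the same in all frames,$^{1}$ so the theorems concern the energy observable and not the motion of the system. Limits for which the test functions are not a form core also satisfy the two conditions of Theorem 1, but we do not classify them.

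Sections II–IV prove Theorem 1, and Section V proves Theorem 2. Examples are given in Section VI, and a smoothing lemma is proved in the Appendix.

## II. TIME REVERSAL AND LOCALITY

The part of a form which is even under time reversal is

$$S^0[u]=\tfrac12\big(S[u]+S[\bar u]\big)=S[\operatorname{Re}u]+S[\operatorname{Im}u].\tag{4}$$

Thus (3) means that $T^0\le H^0$. Since $P_X[u]=\int\operatorname{Im}(\bar u\,Xu)$, taking the even part deletes the middle term of (2). Two quadratic Hamiltonians therefore have the same even part if and only if they differ by some $P_X$. In this sense, the relation (1) is the case of equality in (3).

A *cutoff angle* is a smooth function $\theta:M\to[0,\pi/2]$ equal to $\pi/2$ outside a compact set. We put $\chi=\cos\theta$ and $\tilde\chi=\sin\theta$. Every form (2) obeys the localization formula

$$S[u]=S[\chi u]+S[\tilde\chi u]-\int a(d\theta,d\theta)|u|^2.\tag{5}$$

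By completeness, there are cutoff angles which vanish near a given compact set and for which $\sup a(d\theta,d\theta)$, computed with the tensor $a$ of $H$, is arbitrarily small. If $M$ is closed, we take $\theta=0$.

Let $\|\cdot\|_1$ be the $H^1$ norm of a fixed Riemannian metric. On functions supported in a fixed compact set, $S[u]+C\|u\|^2$ is equivalent to $\|u\|_1^2$ for large $C$.

Let $\mathcal S$ be the set of quadratic Hamiltonians that coincide with $H$ outside a compact set. Apply (5) with an angle vanishing near that set. It follows that each $S\in\mathcal S$ is bounded below and has the same form domain $\mathcal Q$ as $H$, with an equivalent norm. This norm $\|\cdot\|_{\mathcal Q}$ dominates the $H^1$ norm on each compact set.

*Proof of necessity in Theorem 1.* Let $E_k=E_{X_k}\to T$ strongly, with arbitrary fields $X_k$. After adding a constant, all these operators are nonnegative, and $e^{-sE_k}\to e^{-sT}$ strongly for each $s>0$. For a real test function $u$,

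$$s^{-1}\langle u,(1-e^{-sE_k})u\rangle\le E_k[u]=H[u].$$

Let $k\to\infty$ and then $s\to0$. This shows that $u$ lies in the form domain of $T$ and satisfies (3).

For locality we use the Davies–Gaffney argument.$^{18}$ If $\omega$ is a real test function, then

$$\operatorname{Re}E_k(e^{2\omega}w,w)=E_k[e^\omega w]-\int a(d\omega,d\omega)|e^\omega w|^2 .$$

The first term on the right is nonnegative, and the second does not involve $X_k$. Differentiating $\|e^\omega e^{-sE_k}u\|^2$ in $s$, we obtain

$$\|e^\omega e^{-sE_k}u\|\le e^{s\sup a(d\omega,d\omega)}\|e^\omega u\|.$$

Let $u,v$ be test functions with disjoint supports. Choose a real test function $\xi$ equal to $1$ on $\operatorname{supp}v$ and to $0$ on $\operatorname{supp}u$, and choose $\ell>0$ with $a(d\xi,d\xi)\le\ell$. Taking $\omega=\xi/(2\ell s)$ gives

$$|\langle v,e^{-sE_k}u\rangle|\le e^{-1/(4\ell s)}\|u\|\,\|v\|.\tag{6}$$

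This bound passes to $T$. Hence $T(v,u)=-\lim_{s\to0}s^{-1}\langle v,e^{-sT}u\rangle=0$. ∎

## III. OSCILLATING FRAMES

In this section, the data may depend smoothly on a parameter in a closed Euclidean ball $Z$, with supports in a fixed compact set. If $M$ is closed, $H$ may depend on it too. The fields constructed are then smooth in the parameter, and all estimates and limits are uniform in it.

Let $m$ be a real vector field and $c$ a real function. We call $D=m+c$ *elementary* if $m$ and $c$ are supported in a compact subset $K$ of an open set carrying a real function $\phi$ with

$$d\phi\ne0,\qquad m\phi=0.$$

When there is a parameter, this open set lies in $M\times Z$, and $d$ is the differential along $M$.

**Lemma 1.** *Let $S\in\mathcal S$ have the form (2), and let $D$ be elementary with $m\otimes m\le a/32$. There are compactly supported fields $X_\varepsilon$, $0<\varepsilon\le1$, and a constant $\Lambda$ such that the operators $S_\varepsilon=S-P_{X_\varepsilon}$ and $S'=S-D^*D$ are bounded below by $1-\Lambda$ and*

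$$\|(S_\varepsilon+\Lambda)^{-1}-(S'+\Lambda)^{-1}\|\le C\varepsilon.\tag{7}$$

*Proof.* Put

$$\alpha=a(d\phi,d\phi)^{1/2},\qquad \nu=\alpha^{-1}a(d\phi,\cdot),\qquad \beta=\sqrt2\cos(\phi/\varepsilon).$$

The vector field $\nu$ satisfies $\nu\phi=\alpha$ and $|\nu u|^2\le a(d\bar u,du)$. Consider the Hermitian form

$$q_\varepsilon(v,u)=i\int\beta\,\big(\overline{Dv}\,\nu u-\overline{\nu v}\,Du\big).\tag{8}$$

Its operator $i(D^*\beta\nu-\nu^*\beta D)$ is symmetric and purely imaginary, and its second order terms cancel. It therefore equals $-P_{X_\varepsilon}$ for a real field supported in $K$, namely

$$X_\varepsilon=(\nu\beta)\,m+\beta\big([\nu,m]+(\operatorname{div}\nu)\,m+(2c-\operatorname{div}m)\,\nu\big).\tag{9}$$

By the hypothesis on $m$,

$$|q_\varepsilon[u]|\le2\sqrt2\int_K|\nu u|\,\big(|mu|+|cu|\big)\le\tfrac34\int_Ka(d\bar u,du)+C\|u\|^2.$$

Apply (5) with an angle vanishing near $K$. We obtain constants $\Lambda$ and $c_0>0$, independent of $\varepsilon$, such that

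$$S_\varepsilon[u]+\Lambda\|u\|^2\ge c_0\|u\|_{\mathcal Q}^2+\|u\|^2.\tag{10}$$

Since $S'\in\mathcal S$, we may assume that $S'$ satisfies the same bound.

We need one estimate for oscillatory integrals. Let $j\in\{1,2\}$, let $v$ be a test function, and let $g\in H^1$ be supported in a fixed compact part of the domain of $\phi$. Then

$$\Big|\int\cos(j\phi/\varepsilon)\,\bar v\,g\Big|+\Big|\int\cos(j\phi/\varepsilon)\,(m\bar v)\,g\Big|\le C\varepsilon\|v\|_{\mathcal Q}\|g\|_1.\tag{11}$$

To see this, write $\cos(j\phi/\varepsilon)=\varepsilon\nu_1G$, where $\nu_1=\alpha^{-1}\nu$ and $G=j^{-1}\sin(j\phi/\varepsilon)$. Integrate by parts along $\nu_1$. The only term that is not immediately bounded as in (11) is $-\varepsilon\int G(\nu_1m\bar v)g$. In it, substitute $\nu_1m=m\nu_1+[\nu_1,m]$ and integrate by parts along $m$. Since $mG=0$, the result contains only first derivatives of $v$ and $g$, with the factor $\varepsilon$. This proves (11).

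Given $f\in L^2$, let $u=(S'+\Lambda)^{-1}f$. By interior elliptic regularity, the $H^2$ norm of $u$ near $K$ is at most $C\|f\|$. Define

$$w=u+i\sqrt2\,\varepsilon\,\alpha^{-1}\sin(\phi/\varepsilon)\,Du\in\mathcal Q .$$

Up to errors supported in $K$ and of $L^2$ norm at most $C\varepsilon\|f\|$, we have

$$w=u,\qquad dw=du+i\beta\alpha^{-1}(Du)\,d\phi,\qquad \nu w=\nu u+i\beta Du,\qquad Dw=Du.$$

The last relation uses $m\phi=0$. Consequently, up to errors bounded by $C\varepsilon\|v\|_{\mathcal Q}\|f\|$,

$$(S+\Lambda)(v,w)=(S+\Lambda)(v,u)+i\int\beta\,\overline{\nu v}\,Du+\frac12\int\beta\alpha^{-1}(Y\phi)\,\bar v\,Du,$$

$$q_\varepsilon(v,w)=i\int\beta\,\overline{Dv}\,\nu u-\int\beta^2\,\overline{Dv}\,Du-i\int\beta\,\overline{\nu v}\,Du.$$

In the sum, the two terms containing $\overline{\nu v}$ cancel. Write $\beta^2=1+\cos(2\phi/\varepsilon)$. All remaining oscillatory terms are covered by (11), after inserting a fixed cutoff equal to $1$ near $K$. The other terms add up to $(S'+\Lambda)(v,u)=\langle v,f\rangle$. Thus

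$$|(S_\varepsilon+\Lambda)(v,w)-\langle v,f\rangle|\le C\varepsilon\|v\|_{\mathcal Q}\|f\|.$$

By (10), $\|w-(S_\varepsilon+\Lambda)^{-1}f\|\le C\varepsilon\|f\|$. Since also $\|w-u\|\le C\varepsilon\|f\|$, the estimate (7) follows. ∎

The next lemma is the only step in the proof of Theorem 1 that needs $n\ge2$.

**Lemma 2.** *Let $n\ge2$, and let $\Omega$ be open and relatively compact. Let $F[u]=\int\big(b(d\bar u,du)+V|u|^2\big)$ have real coefficients, smooth near $\overline\Omega$. Suppose that $F[u]\ge c_0\|u\|_1^2$ on $C_c^\infty(\Omega)$, with $c_0>0$. For every real $\chi\in C_c^\infty(\Omega)$, there are finitely many elementary operators $D_j$ such that*

$$F[\chi u]=\sum_j\|D_ju\|^2.$$

*Proof.* Testing with rapidly oscillating functions shows that $b$ is positive definite on $\Omega$. Solve $F\psi=1$ in $H_0^1(\Omega)$ by the Lax–Milgram lemma. By interior regularity, $\psi$ is smooth in $\Omega$, jointly with any parameter.

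Testing the equation with the negative part of $\psi$ gives $\psi\ge0$. A zero of $\psi$ would be an interior minimum, at which $F\psi\le0$. Hence $\psi>0$. Jacobi's factorization now gives, on $C_c^\infty(\Omega)$,

$$F[u]=\int\psi^2\,b\big(d(\bar u/\psi),d(u/\psi)\big)+\int\psi^{-1}|u|^2.\tag{12}$$

Near each point, $b=\sum_{j=1}^ne_j\otimes e_j$ with nowhere vanishing real vector fields $e_j$. Since $n\ge2$, the flow box theorem gives local functions $\phi_j$ with $d\phi_j\ne0$ and $e_j\phi_j=0$.

Cover $\operatorname{supp}\chi$ by finitely many such neighborhoods $O_l\subset\Omega$, with fields $e_{lj}$. Choose real $\xi_l\in C_c^\infty(O_l)$ with $\sum\xi_l^2=1$ on $\operatorname{supp}\chi$. When there is a parameter, make these choices on $\operatorname{supp}\chi\times Z$. The operators

$$u\mapsto\xi_l\,\psi\,e_{lj}(\chi u/\psi),\qquad u\mapsto\xi_l\,\psi^{-1/2}\chi u$$

are elementary, and (12) gives the required sum. ∎

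**Proposition 3.** *Let $n\ge2$, let $\Omega$ be open and relatively compact, and let $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$. Let $\tau$ be a quadratic Hamiltonian defined near $\overline\Omega$ such that $H^0[u]-\tau^0[u]\ge c_0\|u\|_1^2$ on $C_c^\infty(\Omega)$, with $c_0>0$. Then the operator $G$ with the form*

$$G[u]=\tau[\chi u]+H[u]-H[\chi u]\tag{13}$$

*is a norm limit of energy operators $E_X$ with compactly supported $X$.*

*Proof.* For $S\in\mathcal S$, let $\mathcal O(S)$ be the norm closure of the set of operators $e^{-(S-P_X)}$ with compactly supported $X$. When there is a parameter, we use smooth families and the supremum norm.

The hypothesis of Lemma 1 involves only the principal symbol, so the lemma applies to every $S-P_X$. Under that hypothesis, we therefore have

$$\mathcal O(S-D^*D)\subset\mathcal O(S).$$

The principal symbol of $G$ is $a'=\chi^2a_\tau+(1-\chi^2)a$, which is positive definite. Lemma 2, applied to $F=H^0-\tau^0$, gives $G^0=H^0-\sum D_j^*D_j$. Hence

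$$G=H-\sum_jD_j^*D_j-P_{X_0}$$

for some compactly supported $X_0$.

Replace each $D_j=m_j+c_j$ by $p$ copies of $D_j/\sqrt p$, with $p$ so large that $m_j\otimes m_j/p\le a'/32$ for all $j$. Subtract the squares one at a time. Every intermediate principal symbol is at least $a'$, so the above inclusion applies at each step. After finitely many steps, we obtain $e^{-G}\in\mathcal O(H)$. ∎

Time itself can serve as the parameter.

**Corollary 4.** *Let $M$ be closed and $n\ge2$. Let $H(t)$ and $T(t)$ be quadratic Hamiltonians depending smoothly on $t$ in a compact interval. There are frames $X_k(t)$ with $H(t)-P_{X_k(t)}\to T(t)$ in norm, uniformly in $t$, if and only if (3) holds at every instant.*

*Proof.* Necessity was proved in Section II. For sufficiency, apply Proposition 3 with $\Omega=M$, $\chi=1$ and $\tau[u]=T(t)[u]-\eta\|u\|_1^2$, where $\eta>0$ is small. As $\eta\to0$, these forms are uniformly coercive up to a constant and converge in norm on $H^1$. Hence $\tau\to T(t)$ in norm, uniformly in $t$. ∎

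## IV. LIMITS OF ENERGY OPERATORS

We now prove sufficiency in Theorem 1. We use Mosco's theorem,$^{19}$ by which nonnegative self-adjoint operators $T_k$ converge strongly to $T$ if and only if the following two conditions hold. A form is given the value $+\infty$ outside its domain.

- (M1) If $v_k\to v$ weakly, then $T[v]\le\liminf T_k[v_k]$.
- (M2) Every $v$ is a norm limit of vectors $v_k$ with $\limsup T_k[v_k]\le T[v]$.

It suffices to check (M1) for $v_k$ in form cores of the $T_k$, and (M2) for $v$ in a dense subset of the form domain of $T$.

Add the same constant to $T$ and $H$, so that both are at least $1$. By (3) and (4),

$$0\le T[u]\le2T^0[u]\le2H^0[u]$$

for test functions. Thus the form of $T$ is bounded in the $H^1$ norm on each compact set.

Choose a sequence of test functions $u_j$ that is dense in the form domain of $T$. Choose cutoff angles $\theta_k$ with $a(d\theta_k,d\theta_k)\le1/k$, such that every compact set lies in $\{\theta_k=0\}$ for large $k$. Let $\Omega_k$ be a relatively compact neighborhood of $\operatorname{supp}\chi_k$, and put $\eta_k=1/(4k)$.

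For each $k$, Lemma 6 of the Appendix provides a family of unitary operators $U_y$, $y\in\mathbb R^p$. They are induced by diffeomorphisms, preserve real functions, and satisfy $U_0=1$. Let $\rho_\delta$ be a smooth probability density supported in $|y|\le\delta$. For small $\delta$, the form

$$T_\delta[u]=\int\rho_\delta(y)\,T[U_yu]\,dy\tag{14}$$

is given near $\overline\Omega_k$ by an operator of order at most two with smooth coefficients.

Choose such a $\delta_k\le1$ so small that the following hold for $|y|\le\delta_k$:

- $H[U_yu]\le(1+\eta_k)H[u]$ for all $u\in C_c^\infty(\Omega_k)$;
- $\|U_yu_j-u_j\|\le1/k$ and $|T[U_yu_j]-T[u_j]|\le1/k$ for $j\le k$.

The first condition can be met because the coefficients of $U_y^{-1}HU_y$ tend smoothly to those of $H$, and $H[u]$ is equivalent to $\|u\|_1^2$ on $C_c^\infty(\Omega_k)$. The second can be met by the $H^1$ continuity of the form of $T$.

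Put

$$\tau_k=(1-3\eta_k)T_{\delta_k}+\eta_kH.\tag{15}$$

Since $\tau_k\ge\eta_kH$, this is a quadratic Hamiltonian. For real $u\in C_c^\infty(\Omega_k)$, the inequality (3) gives

$$\tau_k[u]\le\big((1-3\eta_k)(1+\eta_k)+\eta_k\big)H[u]\le(1-\eta_k)H[u].$$

Thus $H^0-\tau_k^0\ge\eta_kH^0$, and Proposition 3 applies to $\tau_k$ and $\chi_k$. Let $T_k$ be the resulting operator (13). Choose a compactly supported $X_k$ with

$$\|e^{-E_{X_k}}-e^{-T_k}\|\le1/k.$$

It remains to show that $T_k\to T$.

By (5),

$$T_k[u]\ge\tau_k[\chi_ku]+H[\tilde\chi_ku]-k^{-1}\|u\|^2.\tag{16}$$

In particular, $T_k\ge1/4$ for $k\ge2$. For fixed $j$ and large $k$, we have $T_k[u_j]=\tau_k[u_j]$, which tends to $T[u_j]$. This proves (M2).

For (M1), let $A_k=\int\rho_{\delta_k}(y)U_y\,dy$. These operators are contractions, and $\chi_kA_k^*\to1$ strongly by the choice of $\delta_k$. If test functions $v_k$ tend weakly to $v$, then $A_k\chi_kv_k$ also tends weakly to $v$. By (16) and Jensen's inequality,

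$$T_k[v_k]\ge(1-3\eta_k)\,T[A_k\chi_kv_k]-k^{-1}\|v_k\|^2.$$

A closed nonnegative form is weakly lower semicontinuous, so (M1) follows. Hence $T_k\to T$ and $E_{X_k}\to T$ strongly.

Finally, let $M$ be closed and let $T$ have discrete spectrum. We take $\chi_k=1$ and use one family $U_y$ for all $k$. If $u$ is smooth and $T_k[u]\le1$, then (14) and (15) give $T[U_yu]\le4$ for some $|y|\le1$. Thus $u$ lies in the compact set

$$\{U_y^{-1}w:\ |y|\le1,\ T[w]\le4\},$$

which is independent of $k$. By density, the same holds on the whole form domain.

It follows that the self-adjoint operators $C_k=T_k^{-1}-T^{-1}$ map the unit ball into one compact set. They tend strongly to zero, hence uniformly on that set. Therefore $\|C_k\|^2=\|C_k^2\|\to0$, and the convergence holds in norm. ∎

## V. ENERGY LEVELS

We turn to Theorem 2. Add a constant so that $\lambda<0<\lambda_0$. Put

$$g(x)=\min(x,0),\qquad B_0=\operatorname{diag}(\mu_1,\dots,\mu_N),\qquad \sigma=(\lambda-\mu_N)/2.$$

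Let $\mathcal B$ be the closed ball of Hermitian matrices with center $B_0$ and radius $\sigma$ in the Hilbert–Schmidt norm. Every $B\in\mathcal B$ satisfies $B\le\lambda-\sigma$.

**Lemma 5.** *For every $\varepsilon>0$, there are an isometry $J:\mathbb C^N\to L^2(M)$ and a smooth family of compactly supported fields $X(B)$ such that*

$$\|g(E_{X(B)})-JBJ^*\|\le\varepsilon\qquad\text{for all }B\in\mathcal B.\tag{17}$$

*Proof.* We realize the matrices $B$ in a lowest Landau level and then place this model in a small ball of $M$.

*Step 1: the model.* On $\mathbb R^n=\mathbb C\times\mathbb R^{n-2}$, with points $x=(\zeta,x')$, put

$$L[u]=\|(\partial_{\bar\zeta}+\zeta/2)u\|^2+\sum_{j\ge3}\|(\partial_j+x_j)u\|^2.\tag{18}$$

The system in (18) is elliptic, so $L[u]+\|u\|^2$ controls the squared $H^1$ norm on each ball. Its space $\mathcal K$ of $L^2$ solutions consists of the square integrable functions $f(\zeta)e^{-|x|^2/2}$ with $f$ entire. Those with polynomial $f$ are dense in $\mathcal K$. Let $\Pi$ be the projection onto $\mathcal K$.

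For real $w\in C_c^\infty(\mathbb R^n)$, the operators $\Pi w\Pi$ are compact, and they are norm dense among the compact self-adjoint operators on $\mathcal K$.$^{20}$ Indeed, suppose a self-adjoint trace class operator on $\mathcal K$ annihilates all of them under the trace pairing. Then its integral kernel vanishes on the diagonal. Apart from Gaussian factors, this kernel is holomorphic in one variable and antiholomorphic in the other, so it vanishes identically.

Fix an isometry $J_0:\mathbb C^N\to\mathcal K$. Approximating a basis of the Hermitian matrices, we find a real-linear map $B\mapsto w_B$ into real test functions such that $\Pi w_B\Pi$ is uniformly close to $J_0BJ_0^*$ on $\mathcal B$. By continuity of the functional calculus, we can arrange that

$$\|g(\Pi w_B\Pi)-J_0BJ_0^*\|\le\varepsilon/3.\tag{19}$$

*Step 2: transfer to $M$.* Identify a relatively compact coordinate patch of $M$ with the unit ball. We may assume that the reference density is Lebesgue measure there. Choose a cutoff angle $\theta$ that vanishes on the patch and satisfies $a(d\theta,d\theta)\le\lambda_0/2$. Let $\Omega$ be a relatively compact neighborhood of $\operatorname{supp}\chi$.

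Let $\xi_k(x)=\xi(x/k)$, where $0\le\xi\le1$ is smooth, equals $1$ on $|x|\le1$, and is supported in $|x|\le2$. Take $k$ so large that all $w_B$ are supported in $|x|\le k$.

For $0<r_k<1/(3k)$, define

$$(\mathcal U_ku)(x)=r_k^{n/2}u(r_kx),\qquad |x|<1/r_k.$$

Extend this map to a unitary operator $\mathcal U_k:L^2(M)\to L^2(\mathbb R^n)$ by any unitary map between the orthogonal complements. Consider the quadratic Hamiltonians

$$\tau_{k,B}[u]=kL[\xi_k\mathcal U_ku]+r_k^3\|u\|_1^2+\int w_B|\mathcal U_ku|^2+\int a(d\theta,d\theta)|u|^2.\tag{20}$$

The first three terms are bounded in absolute value by

$$C_k\Big(r_k^2\|u\|_1^2+\int_{|x|\le2kr_k}|u|^2\Big),$$

where $C_k$ does not depend on $r_k$ or $B$. By the Sobolev and Hölder inequalities, this is $o(1)\|u\|_1^2$ as $r_k\to0$. On the other hand, on $C_c^\infty(\Omega)$,

$$H^0[u]-\int a(d\theta,d\theta)|u|^2\ge\tfrac12H^0[u]\ge c_0\|u\|_1^2 .$$

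We may therefore fix $r_k$ so small that Proposition 3 applies to the family $\tau_{k,B}$.

By (5), the resulting form (13) equals $A_k[u]+\int w_B|\mathcal U_ku|^2$, where

$$A_k[u]=kL[\xi_k\mathcal U_ku]+r_k^3\|\chi u\|_1^2+H[\tilde\chi u]-\int a(d\theta,d\theta)|\tilde\chi u|^2\ \ge\ kL[\xi_k\mathcal U_ku].$$

We transport these operators to $L^2(\mathbb R^n)$ by $\mathcal U_k$ and denote them by $A_k+w_B$.

*Step 3: passage to the limit.* We claim that, uniformly in $B$,

$$\|g(A_k+w_B)-g(\Pi w_B\Pi)\|\to0.\tag{21}$$

Fix $c>\sup_B\|w_B\|_\infty$, and put $R_k=(A_k+c)^{-1}$ and $R=c^{-1}\Pi$. Let $f_k\to f$ weakly and put $u_k=R_kf_k$. Then $A_k[u_k]+c\|u_k\|^2$ is bounded, so $L[\xi_ku_k]\to0$. Hence $u_k$ is bounded in $H^1$ on each ball, and every weak limit point $u$ belongs to $\mathcal K$.

If $v\in\mathcal K$ is a polynomial times the Gaussian, then

$$A_k[\xi_kv]=kL[\xi_k^2v]+O(r_k)\to0.$$

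Testing $(A_k+c)u_k=f_k$ with $\xi_kv$ gives $c\langle v,u\rangle=\langle v,f\rangle$. Thus $u_k\to Rf$ weakly.

If $f_k=f$, then $c\|u_k\|^2\le\langle u_k,f\rangle\to c\|Rf\|^2$. Hence $R_k\to R$ strongly. For general $f_k$ and $w=w_B$, Rellich's theorem gives $wR_kf_k\to wRf$ in norm. Since $wR$ is compact, this implies $\|wR_k-wR\|\to0$.

The Neumann series now gives

$$(A_k+w+c)^{-1}=R_k+K_k,\qquad K_k=R_k\sum_{j\ge1}(-wR_k)^j.$$

The operators $K_k$ converge in norm to a compact operator $K$, and $R+K=(\Pi w\Pi+c)^{-1}\Pi$.

If $p$ is a polynomial, every term of $p(R_k+K_k)-p(R_k)$ contains a factor $K_k$. This difference therefore converges in norm to $p(R+K)-p(R)$. By uniform approximation, the same holds for continuous $p$.

Take $p(x)=0$ for $x\le1/c$ and $p(x)=x^{-1}-c$ otherwise. Then $p(R_k)=p(R)=0$, and (21) follows for each $B$. The maps $B\mapsto(A_k+w_B+c)^{-1}$ have a common Lipschitz constant, so the convergence is uniform on $\mathcal B$.

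Fix $k$ such that the norm in (21) is at most $\varepsilon/3$. Since $g(E)$ is a continuous function of $e^{-E}$, Proposition 3 gives a smooth family $X(B)$ with

$$\|\mathcal U_kg(E_{X(B)})\mathcal U_k^{-1}-g(A_k+w_B)\|\le\varepsilon/3.$$

Together with (19), this proves (17) for $J=\mathcal U_k^{-1}J_0$. ∎

*Proof of Theorem 2.* Take $\varepsilon<\frac12\min(\sigma,|\lambda|)$ in Lemma 5. The spectrum of $g(E_{X(B)})$ splits into a part below $\lambda-\sigma/2$ and a part above $\lambda/2$. Let $\Pi_B$ be the spectral projection of the lower part. It is continuous in $B$, and the Riesz formula gives

$$\|\Pi_B-JJ^*\|\le C\varepsilon,$$

where $C$ depends only on $\lambda$ and the $\mu_j$.

For small $\varepsilon$, the projection $\Pi_B$ has rank $N$. The map $J_B=\Pi_BJ(J^*\Pi_BJ)^{-1/2}$ is an isometry onto its range, and $\|J_B-J\|\le C\varepsilon$. The matrix

$$\Psi(B)=J_B^*\,g(E_{X(B)})\,J_B$$

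is continuous in $B$. Its eigenvalues are exactly the spectrum of $E_{X(B)}$ in $(-\infty,\lambda]$, with multiplicities.

By (17), $\|\Psi(B)-B\|_{\rm HS}\le C\varepsilon\le\sigma$ for small $\varepsilon$. Hence $B\mapsto B_0+B-\Psi(B)$ maps $\mathcal B$ into itself. Brouwer's theorem gives a fixed point, at which $\Psi(B)=B_0$. The corresponding frame has the required spectrum.

If $H$ has real coefficients, $\lambda_0$ is the infimum of $H[u]$ over normalized real test functions. On these functions, $E_X[u]=H[u]$. Thus the bottom of the spectrum is at most $\lambda_0$ in every frame, which proves the last assertion. ∎

## VI. EXAMPLES

*Change of mass.* Let $H=-\frac12\Delta$ on the torus $\mathbb R^2/2\pi\mathbb Z^2$. Take $D=\kappa\partial_y$ with $|\kappa|\le1/8$, and put $\phi=x$ and $\varepsilon=1/k$ with $k$ an integer. The proof of Lemma 1 uses only $d\phi$ and $e^{i\phi/\varepsilon}$, which are globally defined here. Formula (9) gives the shear frames

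$$X_k=-\kappa k\sin(kx)\,\partial_y.$$

The resolvents of their energy operators converge, with error $O(1/k)$, to that of

$$-\tfrac12\partial_x^2-\tfrac12(1-2\kappa^2)\,\partial_y^2.$$

In the limit, the mass in the $y$ direction is $(1-2\kappa^2)^{-1}$.

*A free particle in space.* Let $H=-\frac12\Delta$ on $\mathbb R^3$, and let $T=-\frac1{2m_*}\Delta+V$ with $m_*>0$. Condition (3) reads

$$\int V|u|^2\le\tfrac12\big(1-m_*^{-1}\big)\int|\nabla u|^2.$$

Theorem 1 gives the following answers.

- An attractive Coulomb Hamiltonian is a limit of free energy operators if and only if $m_*\ge1$.
- A repulsive Coulomb Hamiltonian is never a limit, as dilation of $u$ shows.
- For $V=\kappa|x|^{-2}$ with $\kappa\ge0$, Hardy's inequality shows that $T$ is a limit if and only if $\kappa\le\frac18(1-m_*^{-1})$.

Thus some repulsive potentials can be obtained at the cost of a larger mass. By Theorem 2, the free particle also has a ground state of any given negative energy and any finite multiplicity, in a frame that is at rest outside a bounded region.

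*Magnetic fields.* On a closed Riemannian manifold of dimension at least two, let

$$H=\tfrac12p^2+V,\qquad T=\tfrac12(p-A)^2+U,\qquad p=-i\nabla.$$

Then (3) is the pointwise inequality $\frac12|A|^2+U\le V$. If gauge transformations $e^{-if}Te^{if}$ with smooth real $f$ are allowed, the relevant number is

$$c=\inf_f\max_M\big(\tfrac12|df-A|^2+U-V\big).$$

This is the Mañé critical value of the classical Hamiltonian $\frac12|p-A|^2+U-V$.$^{21}$ Some such transform of $T$ is a norm limit of energy operators if $c<0$, and none is if $c>0$. In particular, every smooth vector potential can be imitated by moving frames, up to an additive constant in the energy. Larmor's theorem is the familiar counterpart for a uniform field and a rigid rotation.

*Dimension one.* Let $H=\frac12p^2+V$ on a circle of length $\ell$. Then

$$E_X=\tfrac12(p-X)^2+V-\tfrac12X^2.$$

Choose $c\in[0,2\pi/\ell)$ so that $u=\exp\big(i\int_0^x(X-c)\big)$ is periodic. We have

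$$E_X[u]=\tfrac12c^2\ell+\int V-\tfrac12\|X\|^2.$$

A common lower bound for the operators $E_{X_k}$ therefore makes $X_k$ bounded in $L^2$. Consequently,

$$|P_{X_k}[u]|\le C\|u\|_\infty\|u'\|\le C\|u\|^{1/2}\|u\|_1^{3/2}.$$

Hence $E_{X_k}\ge(1-\eta)H-C_\eta$ for every $\eta\in(0,1)$, uniformly in $k$. By (M2), this inequality passes to any strong limit. The operator $\frac14p^2+V$ is local and satisfies (3), but it violates this inequality for $\eta<1/2$. Thus the mass cannot be increased in dimension one, and the hypothesis $n\ge2$ in Theorem 1 is necessary.

## VII. APPENDIX

We prove the smoothing property used in Section IV. The method is de Rham's regularization by diffeomorphisms.$^{22}$

Let $\Omega$ be open and relatively compact, and let $\Omega'$ be a relatively compact neighborhood of $\overline\Omega$. Choose compactly supported real vector fields $Z_1,\dots,Z_p$ that span the tangent space at each point of $\overline{\Omega'}$. Let $\Phi_y$ be the time-one flow of $\sum y_jZ_j$, so that $\Phi_y^{-1}=\Phi_{-y}$. Let $U_y$ be the unitary pull-back of half-densities by $\Phi_y$.

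**Lemma 6.** *Let $T$ be a local Hermitian form on test functions, bounded in the $H^1$ norm on each compact set. For small $\delta$, the form (14) is given on $C_c^\infty(\Omega')$ by a symmetric differential operator of order at most two with smooth coefficients.*

*Proof.* For a test function $u$, let $Tu$ denote the distribution defined by $v\mapsto T(v,u)$. By locality, it is supported in $\operatorname{supp}u$, and it belongs to $H^{-1}$. The operator associated with (14) is

$$T_\delta u=\int\rho_\delta(y)\,U_y^{-1}TU_yu\,dy.$$

Each operator in the integrand preserves or shrinks supports, so the same holds for $T_\delta$.

We show that $T_\delta u$ is smooth in $\Omega'$. Locally it is an integral

$$I(x)=\int\gamma(x,y)\,F\big(y,\Phi_{-y}x\big)\,dy,\tag{22}$$

where $\gamma$ is smooth and supported in $|y|\le\delta$. Here $F(y,\cdot)=TU_yu$ is a smooth function of $y$ with values in $H^{-1}$. Every integral of the form (22) lies in $H^{-1}_{\rm loc}$.

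For small $\delta$, the map $y\mapsto\Phi_{-y}x$ is a submersion near $|y|\le\delta$ for all $x\in\overline{\Omega'}$. Hence there are smooth coefficients $b_{ij}(x,y)$ such that the vector fields

$$\partial_{x^i}-\sum_jb_{ij}(x,y)\,\partial_{y_j}$$

annihilate the map $(x,y)\mapsto\Phi_{-y}x$. Differentiate (22) in $x^i$, use these vector fields, and integrate by parts in $y$. The result is a finite sum of integrals of the form (22), with new amplitudes and with $F$ or $\partial_{y_j}F$ in place of $F$. This computation holds for smooth $F$ and extends to our $F$ by approximation.

By induction, all derivatives of $I$ belong to $H^{-1}_{\rm loc}$. Thus $I$ is smooth.

Peetre's theorem states that a linear map from test functions to smooth functions that does not enlarge supports is locally a differential operator of finite order with smooth coefficients.$^{23}$ It applies to $T_\delta$ on $\Omega'$. Finally, the form of $T_\delta$ is bounded in $H^1$, so

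$$T_\delta(e^{i\kappa\phi}v,e^{i\kappa\phi}u)=O(\kappa^2)\qquad(\kappa\to\infty)$$

for all smooth real $\phi$ and all $u,v\in C_c^\infty(\Omega')$. This excludes terms of order greater than two. ∎

---

1. L. Mangiarotti and G. Sardanashvily, "Quantum mechanics with respect to different reference frames," arXiv:quant-ph/0703266.
2. G. Giachetta, L. Mangiarotti and G. Sardanashvily, *Geometric Formulation of Classical and Quantum Mechanics* (World Scientific, Singapore, 2010).
3. M. Shubin, J. Funct. Anal. **186**, 92 (2001).
4. W. H. Klink and S. Wickramasekara, "Quantum mechanics in non-inertial reference frames: time-dependent rotations and loop prolongations," arXiv:1303.6274.
5. A. Barletta, "Quantum convection," arXiv:2612.13537.
6. L. Tartar, "Remarks on homogenization," in *Homogenization and Effective Moduli of Materials and Media* (Springer, New York, 1986).
7. M. Briane and P. Gérard, "A drift homogenization problem revisited," arXiv:1006.3296.
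8. A. Fannjiang and G. Papanicolaou, SIAM J. Appl. Math. **54**, 333 (1994).
9. M. Briane and J. Casado-Díaz, "Increase of mass and nonlocal effects in the homogenization of magneto-elastodynamics problems," arXiv:1806.10998.
10. Yu. M. Meshkova and T. A. Suslina, "Two-parametric error estimates in homogenization of second order elliptic systems in $\mathbb R^d$ including lower order terms," arXiv:1509.01850.
11. D. I. Borisov, "Homogenization for operators with arbitrary perturbations in coefficients," arXiv:2206.09331.
12. A. Marino and S. Spagnolo, Ann. Scuola Norm. Sup. Pisa **23**, 657 (1969).
13. M. Camar-Eddine and P. Seppecher, Math. Models Methods Appl. Sci. **12**, 1153 (2002).
14. J. Nash, Ann. of Math. **60**, 383 (1954).
15. Y. Colin de Verdière, Ann. Sci. École Norm. Sup. **20**, 599 (1987).
16. Y. Colin de Verdière and N. Torki, Sémin. Théor. Spectr. Géom. **11**, 9 (1992–1993).
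17. L. Erdős, Ann. Inst. Fourier **52**, 1833 (2002).
18. E. B. Davies, J. Anal. Math. **58**, 99 (1992).
19. U. Mosco, J. Funct. Anal. **123**, 368 (1994).
20. C. A. Berger and L. A. Coburn, Amer. J. Math. **116**, 563 (1994).
21. G. Contreras, R. Iturriaga, G. P. Paternain and M. Paternain, Geom. Funct. Anal. **8**, 788 (1998).
22. G. de Rham, *Differentiable Manifolds* (Springer, Berlin, 1984).
23. J. Peetre, Math. Scand. **7**, 211 (1959); **8**, 116 (1960).
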